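\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathsf{minimaj}}
\newcommand{\maj}{\mathsf{maj}}
\newcommand{\des}{\mathsf{des}}
\newcommand{\Des}{\mathsf{Des}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\rd}{\mathsf{read}}
\newcommand{\Lsh}{\mathsf{L}}
\newcommand{\OP}{\mathcal{OP}}
\newcommand{\MW}{\mathcal{M}}

\begin{document}

\title{A short construction of the minimaj crystal}
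\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Delta Conjecture, ordered multiset partitions, minimaj, crystals, descent-starred words}
\subjclass[2020]{Primary 05A19; Secondary 05A18, 05E05, 05E10}

\begin{abstract}
Benkart, Colmenarejo, Harris, Orellana, Panova, Schilling and Yip constructed a crystal on ordered multiset partitions
whose operators preserve minimaj, together with a bijection that carries minimaj to the major index. We give a short
proof of both results. One change of variables turns an ordered multiset partition into a word with some of its descents
marked. The crystal operators act on the word and ignore the marks, and the bijection cuts the word everywhere except at
the marks. We check that this recovers the original crystal and the original bijection. The Schur expansion of the
minimaj generating function, due to Wilson and Rhoades, follows from the same encoding.
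\end{abstract}

\maketitle

\section{Introduction}

The Delta Conjecture of Haglund, Remmel and Wilson~\cite{HRW} extends the Shuffle Theorem~\cite{HHLRU,CM} on diagonal
harmonics. One of its combinatorial sides is a series $\mathsf{Val}_{n,k}(\mathbf{x};q,t)$ that counts labelled Dyck paths.
At $q=0$ the paths can be traded for ordered multiset partitions, and \cite[Proposition~4.1]{HRW} gives
\begin{equation}
\label{equation.val}
	\mathsf{Val}_{n,k-1}(\mathbf{x};0,t) = \sum_{\pi\in \OP_{n,k}} t^{\mm(\pi)}\,\mathbf{x}^{\wt(\pi)}.
\end{equation}
Here $\OP_{n,k}$ consists of the sequences of $k$ nonempty sets of positive integers with $n$ elements in all. Up to a
twist, \eqref{equation.val} is also the graded Frobenius series of a generalized coinvariant algebra of Haglund, Rhoades
and Shimozono~\cite{HRS}.

Wilson~\cite{Wilson} proved bijectively that three other statistics on $\OP_{n,k}$, namely $\mathsf{inv}$, $\mathsf{dinv}$
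and $\maj$, have a common distribution. Rhoades~\cite{Rhoades} added $\mm$ to the list by a recursive argument, which Qiu
and Wilson~\cite{QW} later extended. Benkart, Colmenarejo, Harris, Orellana, Panova, Schilling and Yip~\cite{BCHOPSY} then
proved two finer results: $\OP_{n,k}$ carries a type~$A$ crystal structure that preserves $\mm$, and there is an explicit
bijection of $\OP_{n,k}$ taking $\mm$ to $\maj$. Gillespie and Griffin~\cite{GG} used this crystal to check a case of their
charge formula combinatorially.

The proof in~\cite{BCHOPSY} sends an ordered multiset partition to a tuple of column tableaux and a ribbon tableau, and
reads the tuple as a partition whose blocks may be empty. A recursive sequence of left shifts then removes the empty
blocks. A recursive sequence of right shifts is needed to invert it, and the major index is tracked through every step. We
are not aware of an earlier simplification of this argument.

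In this paper we obtain both results (Theorems~\ref{theorem.crystal} and~\ref{theorem.equi}) from one bijection between
$\OP_{n,k}$ and words with $n-k$ marked descents. We lift the letters to integers so that the minimaj order becomes weakly
increasing. The letters that do not begin a block then form an arbitrary subset of an interval, and the
substitution~\eqref{equation.s} turns this subset into a set of descents. No tableaux, empty blocks or shift operators
enter the proof, and no result of~\cite{BCHOPSY} is used.

Several ingredients are borrowed. The idea of separating the first letters of the blocks from the other letters, and the
reading word that results, come from~\cite{BCHOPSY}; our Lemma~\ref{lemma.lift} is a reformulation of their
Proposition~3.1. Words with marked descents are the descent-starred words of Remmel and Wilson~\cite{RW,Wilson}, and
Lemma~\ref{lemma.cut} is due to them. The heights used in our lift are the exponents of the Garsia--Stanton descent
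monomials~\cite{GS}, and the lift is related to the cyclic action on letters in~\cite{Rhoades}. A similar indexing set,
made of permutations paired with partitions in a box, appears in the descent basis of~\cite{HRS}. Adding descent counts to
make inequalities uniformly strict is a standard device in the theory of $P$-partitions~\cite[Section~3.15]{Stanley}. What
is new is that this device takes the minimaj side to descent-starred words in a single step.

Section~\ref{section.statistics} recalls the two statistics, and Section~\ref{section.bijection} contains the bijection
with marked words. The crystal and the Schur expansion are derived in Section~\ref{section.crystal}, and the
equidistribution in Section~\ref{section.equi}. Propositions~\ref{proposition.same crystal}
and~\ref{proposition.same bijection} show that our crystal and our bijection are those of~\cite{BCHOPSY}; nothing else
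depends on these two comparisons.

\section{Ordered multiset partitions and their two major indices}
\label{section.statistics}

Fix integers $1\leqslant k\leqslant n$ and $r\geqslant 1$, and put
\[
	m=n-k, \qquad [r]=\{1,\ldots,r\}.
\]
Intervals $(a,a']$ are intervals of integers, and $\chi(P)$ is $1$ or $0$ according as the statement $P$ is true or false.
The \defn{descent set} of a word $w$ is $\Des(w)=\{p \mid w_p>w_{p+1}\}$. Its size is $\des(w)$ and its sum is $\maj(w)$.

An \defn{ordered multiset partition} $\pi=(\pi_1\mid\cdots\mid\pi_k)\in\OP^{(r)}_{n,k}$ is a sequence of nonempty subsets
of $[r]$, called \defn{blocks}, whose sizes add up to $n$. Thus $\OP_{n,k}=\bigcup_r \OP^{(r)}_{n,k}$. The \defn{weight}
$\wt$ of a word or of an ordered multiset partition records how often each letter occurs in it.

The \defn{minimaj order}~\cite{HRW} is defined from right to left. Set $b_{k+1}=r$. For $i=k,\ldots,1$, list the elements
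of $\pi_i$ in the order in which they occur in
\begin{equation}
\label{equation.cyclic}
	b_{i+1}+1,\;\ldots,\;r,\;1,\;\ldots,\;b_{i+1},
\end{equation}
and let $b_i$ be the first one listed. In particular, $\pi_k$ is listed in increasing order. Concatenating the $k$ lists
gives the \defn{minimaj word} of $\pi$, and $\mm(\pi)$ is the major index of this word. We call $b_1,\ldots,b_k$ the
\defn{leaders} of $\pi$ and the other $m$ letters its \defn{followers}.

For the second statistic, list each block of $\pi$ in decreasing order to obtain a word $w$. Let $v_p$ be the number of
blocks that end at or before position $p$. The \defn{major index} of $\pi$ is~\cite{Wilson}
\begin{equation}
\label{equation.maj}
	\maj(\pi)=\sum_{p\in\Des(w)} v_p.
\end{equation}

\begin{example}
\label{example.running}
We borrow the running example of~\cite[Section~5]{BCHOPSY}, where $n=13$, $k=7$ and $m=6$. The element
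\[
	\pi=(1\mid 56\mid 4\mid 3712\mid 21\mid 1\mid 34)
\]
is written in minimaj order. Its leaders form the word $1543213$, and $\mm(\pi)=3+4+6+9=22$. The element
$\mu=(41\mid 21\mid 761\mid 54\mid 3\mid 21\mid 3)$ has the same weight, and $\maj(\mu)=0+1+2+2+3+4+5+5=22$.
\end{example}

\section{Bijection with marked words}
\label{section.bijection}

Number the descents of a word $w$ by $0,1,\ldots,\des(w)-1$ from left to right. A \defn{marked word} is a word together
with the numbers of $m$ of its descents, that is, an element of
\[
	\MW=\bigl\{(w,S) \bigm| w\in[r]^n,\ S\subseteq\{0,\ldots,\des(w)-1\},\ |S|=m\bigr\}.
\]
Its weight is $\wt(w)$, and its \defn{degree} is
\begin{equation}
\label{equation.degree}
	\deg(w,S)=\sum_{p\in\Des(w)}(p-m)+\sum_{s\in S}s.
\end{equation}

Write each integer uniquely as $a=\bar a-r\,h(a)$ with $\bar a\in[r]$ and $h(a)\in\ZZ$. We call $\bar a$ the \defn{letter}
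and $h(a)$ the \defn{height} of $a$. Comparing heights first and letters second, we see that
\begin{equation}
\label{equation.compare}
	a\leqslant r \iff h(a)\geqslant 0, \qquad\qquad a>a' \iff h(a)<h(a')+\chi(\bar a>\bar a').
\end{equation}
The \defn{lift} of a word $u\in[r]^N$ is defined by setting $\hat u_{N+1}=r$ and letting $\hat u_j$ be the unique integer in
$(\hat u_{j+1}-r,\hat u_{j+1}]$ with letter $u_j$. Then $h(\hat u_N)=0$ and
$h(\hat u_j)=h(\hat u_{j+1})+\chi(u_j>u_{j+1})$ for $j<N$. So $h(\hat u_j)$ counts the descents $p\geqslant j$ of $u$, and
\begin{equation}
\label{equation.heights}
	h(\hat u_1)=\des(u),\qquad\qquad \sum_{j=1}^N h(\hat u_j)=\maj(u).
\end{equation}

Given $\pi\in\OP^{(r)}_{n,k}$, let $b=b_1\cdots b_k$ be its word of leaders. Lift each letter of $\pi_i$ to the integer with
that letter in the window $J_i=(\hat b_{i+1}-r,\hat b_{i+1}]$, and let $C$ be the set of lifts of the followers.

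\begin{lemma}
\label{lemma.lift}
The map $\pi\mapsto(b,C)$ is a bijection from $\OP^{(r)}_{n,k}$ to the set of pairs consisting of a word $b\in[r]^k$ and an
$m$-element subset $C$ of $(\hat b_1,r]$. Moreover,
\[
	\mm(\pi)=\maj(b)+\sum_{c\in C}h(c).
\]
\end{lemma}

\begin{proof}
Fix $b\in[r]^k$. Read in increasing order, the window $J_i$ has the letters~\eqref{equation.cyclic}, and it contains
$\hat b_i$. Hence $\pi$ has leaders $b$ exactly when, for every $i$, the lift of $\pi_i$ to $J_i$ has minimum $\hat b_i$. This
says that the lift consists of $\hat b_i$ and an arbitrary subset $C_i$ of $(\hat b_i,\hat b_{i+1}]$. These $k$ intervals
partition $(\hat b_1,r]$, so choosing $C_1,\ldots,C_k$ amounts to choosing their union $C$.

Now list the lifted blocks one after another, each in increasing order, and append $\hat b_{k+1}=r$. The terms from
$\hat b_i$ to $\hat b_{i+1}$ weakly increase and lie in $J_i$, so consecutive terms differ by less than $r$. The list is
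therefore the lift of the minimaj word. Applying~\eqref{equation.heights} to this word and to $b$ gives the formula.
\end{proof}

Write $C=\{c_1>\cdots>c_m\}$ and define $\theta(\pi)=(w,\{s_1,\ldots,s_m\})$ by
\begin{equation}
\label{equation.s}
	w=\bar c_1\cdots\bar c_m\,b_1\cdots b_k,\qquad\qquad s_j=h(c_j)+\des(w_1\cdots w_j).
\end{equation}

\begin{proposition}
\label{proposition.theta}
The map $\theta\colon\OP^{(r)}_{n,k}\to\MW$ is a weight-preserving bijection, and $\deg\theta(\pi)=\mm(\pi)$.
\end{proposition}

\begin{proof}
Fix $w\in[r]^n$, let $b$ be the word of its last $k$ letters, and put $c_{m+1}=\hat b_1$. By Lemma~\ref{lemma.lift}, the
elements $\pi$ that produce the word $w$ correspond to the choices of integers $c_1,\ldots,c_m$ with letters
$w_1,\ldots,w_m$ such that
\[
	r\geqslant c_1>\cdots>c_m>c_{m+1}.
\]
As $c_j$ runs over the integers with letter $w_j$, the number $s_j$ runs once over $\ZZ$. For $j=m+1$, the formula
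in~\eqref{equation.s} gives $s_{m+1}=\des(b)+\des(w_1\cdots w_{m+1})=\des(w)$. By~\eqref{equation.compare}, the displayed
inequalities are equivalent to
\[
	0\leqslant s_1<\cdots<s_m<s_{m+1}=\des(w).
\]
So $\theta$ is a bijection onto $\MW$. It preserves weights because $w$ is a rearrangement of the letters of $\pi$.

The descents $p>m$ of $w$ are the descents $p-m$ of $b$, while a descent $p\leqslant m$ is counted by $\des(w_1\cdots w_j)$
for exactly $m-p$ values of $j\leqslant m$. Thus
\[
	\sum_{p\in\Des(w)}(p-m)=\maj(b)-\sum_{j=1}^m\des(w_1\cdots w_j).
\]
Adding $s_1+\cdots+s_m$ gives $\deg\theta(\pi)=\maj(b)+\sum_{j=1}^m h(c_j)=\mm(\pi)$.
\end{proof}

\begin{remark}
\label{remark.concrete}
One can compute $\theta$ without lifting. By the proof of Lemma~\ref{lemma.lift}, the word $w$ lists the followers from
right to left and then the leaders from left to right. The height of a letter is the number of descents of the minimaj word
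at or after its position. In particular, $\theta(\pi)$ does not depend on $r$.
\end{remark}

\begin{example}
\label{example.theta}
Take $\pi$ as in Example~\ref{example.running} and $r=7$. The leaders lift to $-27$, $-23$, $-17$, $-11$, $-5$, $1$, $3$, and
the followers give the following table.
\[
\begin{array}{c|rrrrrr}
	c_j & 4 & 1 & -5 & -6 & -7 & -22\\ \hline
	w_j=\bar c_j & 4 & 1 & 2 & 1 & 7 & 6\\
	h(c_j) & 0 & 0 & 1 & 1 & 2 & 4\\
	\des(w_1\cdots w_j) & 0 & 1 & 1 & 2 & 2 & 3\\ \hline
	s_j & 0 & 1 & 2 & 3 & 4 & 7
\end{array}
\]
So $w=4121761543213$, with $\Des(w)=\{1,3,5,6,8,9,10,11\}$, and $S=\{0,1,2,3,4,7\}$. The degree is $(53-48)+17=22$.
\end{example}

\section{The minimaj crystal}
\label{section.crystal}

\subsection{Crystal structure}

We recall the $\mathfrak{sl}_r$-crystal on $[r]^n$. For $1\leqslant i<r$, regard each $i+1$ in a word as a left bracket and
each $i$ as a right bracket, and match brackets as usual. The operator $f_i$ turns the rightmost unmatched $i$ into $i+1$,
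and $e_i$ turns the leftmost unmatched $i+1$ into $i$. The result is $0$ when the required letter does not exist. We have
$f_i(w)=w'$ if and only if $e_i(w')=w$. Each connected component is isomorphic to the crystal $B(\lambda)$ of semistandard
tableaux of some shape $\lambda\vdash n$ with entries in $[r]$. It has a unique element killed by every $e_i$, this element
has weight $\lambda$, and the character of the component is the Schur polynomial $\mathsf{s}_\lambda(x_1,\ldots,x_r)$;
see~\cite[Chapters~3 and~8]{BS}. The next fact is also well known.

\begin{lemma}
\label{lemma.descents}
The descent set is constant on each connected component of $[r]^n$.
\end{lemma}

\begin{proof}
Suppose that $f_i$ changes the letter $i$ in position $p$. This can alter the descent set only if $w_{p-1}=i+1$ or
$w_{p+1}=i$. In the first case $w_p$ would be matched. In the second case $w_{p+1}$ would be an unmatched $i$ further to the
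right.
\end{proof}

We may therefore let the operators act on $\MW$ by $e_i(w,S)=(e_iw,S)$ and $f_i(w,S)=(f_iw,S)$, where $(0,S)$ means $0$.
On $\OP^{(r)}_{n,k}$ we set $\tilde e_i=\theta^{-1}e_i\theta$ and $\tilde f_i=\theta^{-1}f_i\theta$, with $\theta^{-1}(0)=0$.

\begin{theorem}[{\cite[Theorem~4.1]{BCHOPSY}}]
\label{theorem.crystal}
With $\tilde e_i$, $\tilde f_i$ and $\wt$, the set $\OP^{(r)}_{n,k}$ is an $\mathfrak{sl}_r$-crystal. Each connected
component is isomorphic to some $B(\lambda)$, and $\mm$ is constant on it.
\end{theorem}

\begin{proof}
For fixed $S$, both the condition $(w,S)\in\MW$ and the value of $\deg(w,S)$ depend only on $\Des(w)$. By
Lemma~\ref{lemma.descents}, $\MW$ is thus a disjoint union of copies of components of $[r]^n$, with $\deg$ constant on each.
Now apply Proposition~\ref{proposition.theta}.
\end{proof}

\subsection{The operators on blocks}

By~\eqref{equation.s}, the heights of the $c_j$ are determined by $\Des(w)$ and $S$, and so are the heights of the
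$\hat b_j$. The crystal operators therefore change one letter and no height. In other words, $\tilde f_i$ adds $1$ to the
lift of the letter that $f_i$ selects in $w$. The new blocks are found by cutting $C$ at the lifted leaders, as in
Lemma~\ref{lemma.lift}.

\begin{example}
For $r=3$ and $\pi=(312\mid 2)$ we have $(\hat b_1,\hat b_2)=(0,2)$, $C=\{2,1\}$ and $w=2132$. The operator $f_2$ selects
the first letter of $w$, so $C$ becomes $\{3,1\}$. The lifted blocks are now $\{0,1\}$ and $\{2,3\}$, and
$\tilde f_2(\pi)=(31\mid 23)$.
\end{example}

Put $\ell=\des(b)$. In our notation, the map $\varphi$ of~\cite[Section~3]{BCHOPSY} sends $\pi$ to a tuple
$T_1\times\cdots\times T_{\ell+1}$ of tableaux. For $p\leqslant\ell$, the tableau $T_p$ is the column, possibly empty, of the
followers of height $p-1$. The last tableau is a ribbon. From the bottom up, its rows are the followers of height $\ell$,
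one per row and in decreasing order, and then the maximal weakly increasing runs of $b$. The crystal operators
of~\cite{BCHOPSY} act on the row reading word of $\varphi(\pi)$ and keep the shapes fixed.

\begin{proposition}
\label{proposition.same crystal}
The operators $\tilde e_i$ and $\tilde f_i$ are those of~\cite{BCHOPSY}.
\end{proposition}

\begin{proof}
The tuple $\varphi(\pi)$ determines $(b,C)$, and hence $\pi$. Its row reading word is $w$, and its shapes depend only on
$\Des(b)$ and the heights of the followers. Our operators apply $e_i$ or $f_i$ to $w$ and preserve these data.
\end{proof}

\subsection{Schur expansion}

Let $\mathsf{SYT}(\lambda)$ be the set of standard Young tableaux of shape $\lambda$. An entry $p$ of such a tableau $T$ is a
descent if $p+1$ lies in a lower row, and this defines $\Des(T)$, $\des(T)$ and $\maj(T)$. The first expansion below is
from~\cite{BCHOPSY}. The second was obtained by combining the results of Wilson~\cite{Wilson} and Rhoades~\cite{Rhoades}.

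\begin{corollary}
In the variables $\mathbf{x}=(x_1,\ldots,x_r)$ we have
\begin{align*}
	\sum_{\pi\in\OP^{(r)}_{n,k}}t^{\mm(\pi)}\mathbf{x}^{\wt(\pi)}
	&=\sum_{\substack{\pi\in\OP^{(r)}_{n,k}\\ \tilde e_i(\pi)=0\text{ for all }i}}
		t^{\mm(\pi)}\,\mathsf{s}_{\wt(\pi)}(\mathbf{x})\\
	&=\sum_{\lambda\vdash n}\ \sum_{T\in\mathsf{SYT}(\lambda)}
		t^{\maj(T)-m\,\des(T)+\binom m2}\begin{bmatrix}\des(T)\\ m\end{bmatrix}_t\mathsf{s}_\lambda(\mathbf{x}).
\end{align*}
\end{corollary}

\begin{proof}
The first expansion follows from Theorem~\ref{theorem.crystal}. For the second, use Proposition~\ref{proposition.theta} to
write the left side as a sum over $\MW$. By the $t$-binomial theorem, for fixed $w$,
\[
	\sum_S t^{\deg(w,S)}=t^{\maj(w)-m\,\des(w)+\binom m2}\begin{bmatrix}\des(w)\\ m\end{bmatrix}_t.
\]
Row insertion is a bijection from words $w\in[r]^n$ to pairs $(P,T)$ of tableaux of the same shape, with $P$ semistandard
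over $[r]$ and $T$ standard. It satisfies $\wt(P)=\wt(w)$ and $\Des(T)=\Des(w)$~\cite[Sections~1.1 and~4.1]{Fulton}. Summing
over $P$ gives the result.
\end{proof}

\section{Equidistribution of minimaj and maj}
\label{section.equi}

For $(w,S)\in\MW$, let $\sigma(w,S)$ be obtained by placing a bar between every two adjacent letters of $w$, except at the
marked descents.

\begin{lemma}[\cite{RW,Wilson}]
\label{lemma.cut}
The map $\sigma\colon\MW\to\OP^{(r)}_{n,k}$ is a weight-preserving bijection, and $\maj(\sigma(w,S))=\deg(w,S)$.
\end{lemma}

\begin{proof}
The $n-1-m=k-1$ bars cut $w$ into $k$ strictly decreasing pieces. The inverse map lists each block in decreasing order and
marks the $m$ positions that do not end a block. Hence, in~\eqref{equation.maj},
\[
	v_p=p-\#\{\text{marked positions}\leqslant p\}=(p-m)+\#\{\text{marked positions}>p\}.
\]
Sum over $p\in\Des(w)$. The marked descent numbered $s$ has $s$ descents to its left, so the sum
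is~\eqref{equation.degree}.
\end{proof}

\begin{theorem}[{\cite[Section~5]{BCHOPSY}}]
\label{theorem.equi}
The map $\psi=\sigma\circ\theta$ is a weight-preserving bijection of $\OP^{(r)}_{n,k}$, and of $\OP_{n,k}$, such that
\[
	\maj(\psi(\pi))=\mm(\pi).
\]
It is an isomorphism from the crystal of Theorem~\ref{theorem.crystal} to the crystal of $k$ columns, in which $e_i$ and
$f_i$ act on the concatenation of the decreasingly listed blocks and keep the block sizes fixed.
\end{theorem}

\begin{proof}
For $\OP^{(r)}_{n,k}$, the first statement is Proposition~\ref{proposition.theta} combined with Lemma~\ref{lemma.cut}. It
passes to $\OP_{n,k}$ because $\psi$ does not depend on $r$, by Remark~\ref{remark.concrete}. The crystal operators on $\MW$
preserve $\Des(w)$ and $S$, so they do not move the bars of $\sigma(w,S)$. This gives the second statement.
\end{proof}

\begin{example}
In Example~\ref{example.theta} the marked descents are at positions $1,3,5,6,8,11$. Cutting $w$ everywhere else gives
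$\psi(\pi)=(41\mid 21\mid 761\mid 54\mid 3\mid 21\mid 3)$, the element $\mu$ of Example~\ref{example.running}.
\end{example}

It remains to compare $\psi$ with the map $\Lsh\circ\rd\circ\varphi$ of~\cite{BCHOPSY}, whose definition we recall. The
columns of $\varphi(\pi)$, taken from left to right and each read upward, form a sequence $\rd(\varphi(\pi))$ of $k$ possibly
empty blocks. Call a block \defn{active} if it is empty or if its last letter exceeds the next letter in the sequence. The
map $\Lsh$ treats the active blocks from right to left. When it treats the $p$-th block, it takes the letters after that
block, up to and including the $p$-th descent among them, and moves each of these letters one block to the left.

\begin{proposition}
\label{proposition.same bijection}
We have $\psi=\Lsh\circ\rd\circ\varphi$.
\end{proposition}

\begin{proof}
Let $\theta(\pi)=(w,S)$, and keep the notation $c_j$ and $s_j$ for $1\leqslant j\leqslant m+1$ from
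Proposition~\ref{proposition.theta}. The sequence $\rd(\varphi(\pi))$ is the word $w$ with $k-1$ bars inserted. For
$p\leqslant\ell$, the $p$-th bar comes after the first $g_p$ letters, where $g_p$ is the number of followers of height less
than $p$. The other bars are at the non-descents of $b$, so only the first $\ell$ blocks can be active.

Treating an active block $p$ leaves the word unchanged. It moves the $p$-th bar to the $p$-th descent of $w$ beyond position
$g=g_p$, and does not affect the bars before it. That descent has number
\[
	y_p=\des(w_1\cdots w_{g+1})+p-1.
\]
Since $h(c_{g+1})\geqslant p$, we have $y_p<s_{g+1}\leqslant\des(w)$, so the descent exists. If $g\geqslant1$, then
$h(c_g)\leqslant p-1$ gives $s_g\leqslant y_p$. Equality would require $h(c_g)=p-1$ and $w_g\leqslant w_{g+1}$, which would
make block $p$ inactive. Hence $y_p\notin S$. Also, $y_p$ increases strictly with $p$.

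So the bars that move arrive at distinct unmarked descents, while the bars that stay are at distinct non-descents. There
are exactly $k-1$ places of these two kinds between adjacent letters of $w$. Each therefore receives one bar, and the
result is $\sigma(w,S)$.
\end{proof}

\end{document}
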